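\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={410pt,600pt},centering]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}
\newcommand{\Bell}{\operatorname{Bell}}

\begin{document}

\title[Short polynomials on bounded rank matrices]{Short polynomials on bounded rank matrices: a sharp gap, the symmetric case, and changes of coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the principal minors are shortest among the nonzero polynomials vanishing on symmetric matrices of rank at most $r$. For $r\geq 2$, outside characteristic two, they are essentially the only shortest ones. This settles a conjecture of Draisma, Kahle and Wiersig. We also strengthen their theorems on general and skew-symmetric matrices: minors and Pfaffians remain essentially the only equations below $2r/(r+1)$ times their own length, and this factor is optimal. Finally, in arbitrary linear coordinates, an equation for matrices of rank $r$ has at least $\Bell(r+1)=((r+1)!)^{1-o(1)}$ terms.
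\end{abstract}

\maketitle

\section{Introduction}

How few terms can an equation of a given variety have? Generators of the ideal do not answer this question, since their combinations may cancel heavily in high degree. For matrices of rank at most $r$, Kahle and Wiersig \cite{KW} showed that more than $(r+1)!/2$ terms are needed. Draisma, Kahle and Wiersig \cite{DKW} found the exact minimum, which is $(r+1)!$ for general matrices and $(r+1)!!$ for skew-symmetric matrices of even rank $r$. For $r\geq2$ they showed that, up to one-term factors and Frobenius powers, only minors and Pfaffians attain it. Other complexity measures on these ideals are studied in \cite{AF}.

Three problems are left open in \cite{DKW}. Are the principal minors shortest for symmetric matrices, in characteristic different from two? Does the result on very general subspaces behind their proofs hold on a Zariski open set? Does the bound $(r+1)!$ survive linear changes of coordinates?

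We answer the first question affirmatively and determine the cases of equality (Theorem~\ref{thm:sym}). The second also has a positive answer (Remark~\ref{re:open}). For general matrices we extend the classification from polynomials with exactly $(r+1)!$ terms to all those with fewer than $2r\cdot r!$ terms, which is the exact point where it fails. We do the same for skew-symmetric matrices (Theorem~\ref{thm:gap}). These proofs start from the expansion along a row used in \cite{DKW}, and they rest on a gap statement for linear spaces, Proposition~\ref{prop:lin}.

The third question is treated in Section~\ref{sec:coord}. The hitting sets of Medini and Shpilka \cite{MS} imply that more than $2^{r-1}$ terms are needed in any coordinates. We raise this to the Bell number $\Bell(r+1)$, and to $(r+1)!$ for forms of degree $r+1$. We do not obtain the bound $(r+1)!$ in all degrees.

\subsection*{Notation and conventions}
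The field $K$ is algebraically closed, with characteristic exponent $p$. A \emph{$p$-power} is a number $p^e$ with $e\geq0$; in characteristic zero it equals $1$. We write $|f|$ for the number of terms of $f$, and call $f$ \emph{primitive} if no variable divides it. Let $\Omega$ be an algebraically closed extension of $K$ of infinite transcendence degree. Forms over $\Omega$ are \emph{generic} if all their coefficients together are algebraically independent over $K$. If some of these forms satisfy a closed condition defined in terms of the others, then arbitrary forms in their place satisfy it too.

\section{Few short polynomials vanish on general subspaces}

The following sharpens \cite[Proposition 2.1]{DKW}, which concerns polynomials with at most $d+1$ terms on very general subspaces.

\begin{prop}\label{prop:lin}
Let $\ell_1,\dots,\ell_n$, with $n\geq d$, be linear forms on $\Omega^d$, any $d$ of which are independent. Let $h\in\Omega[x_1,\dots,x_n]$ be nonzero with $h(\ell)=0$.
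\begin{enumerate}
\item[(a)] We have $|h|\geq d+1$.
\item[(b)] If the $\ell_j$ are generic and $|h|<2d$, then $h$ is a monomial times the $q$-th power of a linear form, for some $p$-power $q$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. We may assume that $h$ is primitive. For each variable $x_j$ of $h$, the polynomial $h_j:=h|_{x_j=0}$ is then a nonzero, shorter relation among the restrictions of the other forms to $\ker\ell_j$. This proves (a). In (b), it follows that $h$ is homogeneous, say of degree $D>0$.

\smallskip\noindent\textbf{Case 1: some $x_j$ occurs in at least two terms.}
By induction $h_j$ is a monomial times the $q$-th power of a linear form. If some $x_i$ divided $h_j$, then $h_i$ and $h_j$ would share no term, and (a) would give $|h|\geq2d$. So $D=q$, and at least $d$ terms of $h$ are multiples of pure powers $x_i^q$.

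Let $h'$ be the sum of the terms involving two or more variables. Then $h'(\ell)$ is the $q$-th power of a linear form. We claim that any nonzero sum of such terms with this property has at least $d$ terms; this forces $h'=0$. The claim is clear for $d\leq1$. If a variable occurs in some but not all terms of $h'$, set it to zero and use induction. Otherwise two variables divide $h'$. Then the linear form is zero, and (a) applies.

\smallskip\noindent\textbf{Case 2: no variable occurs in two terms.}
Take a monomial $x^\alpha$ of $h$. Then $\ell^\alpha$ lies in the span $M$ of the other monomials of $h$ evaluated at $\ell$, and $\dim M\leq 2d-2$. By genericity this remains true when the forms in $\ell^\alpha$ are replaced by arbitrary ones.

Let $u_1,\dots,u_d$ be coordinates. Unless $x^\alpha$ is a pure power and $D$ is a $p$-power, there is an $a$ with $0<a<D$ and $u_i^au_k^{D-a}\in M$ for all $i\leq k$. Indeed, if $x^\alpha$ has several variables, send one to $u_i$ and the rest to $u_k$. If it has one, expand $(\varepsilon u_i+u_k)^D$ in $\varepsilon$ and let $a$ be the largest $p$-power dividing $D$. Since $\binom{d+1}2\geq2d-1$, no such $a$ exists, and (b) follows.
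\end{proof}

\begin{re}\label{re:open}
The conclusion of \cite[Proposition 2.1]{DKW} holds on a dense open subset of the Grassmannian, as asked in \cite[Remark 2.3]{DKW}. By (a), the lower bound only needs nonzero Pl\"ucker coordinates. Assume this, and let $h$ be a primitive relation with $d+1\geq3$ terms, not a $p$-th power if $p>1$. By the proof of (a), $h$ is homogeneous and each variable lies in only one term. Setting $d-2$ suitable variables to zero leaves a relation among three pairwise coprime binary forms, not all $p$-th powers if $p>1$. They have at most $n$ distinct zeros in total, so the Mason--Stothers theorem gives $\deg h\leq n-2$. Hence only finitely many nonlinear supports have to be excluded, and by (b) each is excluded on a dense open set.
\end{re}

\section{Only minors and Pfaffians are nearly shortest}

We treat general and skew-symmetric matrices together. In the first case put $s:=r!$. In the second, $r$ is even and $s:=(r-1)!!$. Thus an $(r+1)$-minor, respectively a principal $(r+2)$-Pfaffian, has $(r+1)s$ terms.

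\begin{thm}\label{thm:gap}
Let $r\geq2$, and let $f\neq0$ vanish on all general, respectively skew-symmetric, matrices of a given size and of rank at most $r$. If $|f|<2rs$, then $f$ is a term times the $q$-th power of an $(r+1)$-minor, respectively a principal $(r+2)$-Pfaffian, for some $p$-power $q$.
\end{thm}

\begin{re}
The bound $2rs$ is optimal. Let $\Delta$ be such a minor or Pfaffian involving $x_{1j}$. Obtain $\Delta'$ by replacing the column (respectively index) $j$ by a new one, $k$. In $x_{1k}\Delta-x_{1j}\Delta'$ exactly $s$ pairs of terms cancel, and $2rs$ terms remain.
\end{re}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By \cite[Theorems 3.1 and 4.1]{DKW}, a nonzero equation for rank $r$ has at least $(r+1)s$ terms, and one for rank $r-1$, respectively $r-2$, has at least $s$ terms. We regard the variables as edges of a complete bipartite, respectively complete, graph, and use induction on the number of vertices. We may assume that $f$ is primitive and involves every vertex.

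\smallskip\noindent\textbf{Part 1: the terms are perfect matchings.}
Expand $f=\sum_\alpha f_\alpha x_v^\alpha$ in the variables at a vertex $v$, with all $f_\alpha\neq0$. There are at least two summands. No $f_\alpha$ vanishes on rank $r$, since otherwise $f$ would split into two equations and have at least $2(r+1)s$ terms. Adding a vertex raises the rank by at most one, respectively two. So each $f_\alpha$ vanishes on rank $r-1$, respectively $r-2$. Hence $|f_\alpha|\geq s$, and there are fewer than $2r$ summands.

Evaluate the $f_\alpha$ at a generic matrix of rank at most $r$. We write it as $C'C$, respectively $C^TJC$, where $C$ is generic with $r$ rows, $C'$ is generic and $J$ is symplectic. Taking $x_v$ in the row space of $C$ keeps the rank at most $r$. By Proposition~\ref{prop:lin}, the monomials $x_v^\alpha$ are therefore powers $x_{vj}^{q_v}$, for one $p$-power $q_v$ and at least $r+1$ vertices $j$.

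This holds at every vertex. So the terms of $f$ correspond to distinct perfect matchings, every edge that occurs lies in at least $s$ of them, and $q_v=q_j$ whenever $x_{vj}$ occurs.

\smallskip\noindent\textbf{Part 2: all perfect matchings occur.}
Let $u\neq v$ be two rows, respectively two indices. Obtain $g$ from $f$ by substituting $x_{vj}$ for each $x_{uj}$, and $0$ for $x_{uv}$ in the skew case. Duplicating a vertex preserves the rank, so $g$ is an equation on fewer vertices with $|g|\leq|f|$.

Suppose that $g\neq0$. By induction it is a term times a $p$-power of a minor or Pfaffian. Every term of $g$ contains two different variables at $v$, so some $x_{vc}$ divides $g$. Thus at least $(r+1)s$ terms of $f$ contain $x_{uc}$ or $x_{vc}$. The other edges at $c$ account for at least $(r-1)s$ further terms, contradicting $|f|<2rs$.

So $g=0$, and the set of matchings in $f$ is stable under exchanging $u$ and $v$. As $u,v$ were arbitrary, it consists of all perfect matchings of $K_{m,m}$, respectively $K_m$, for some $m$. In particular all $q_v$ have a common value $q$. From $(r+1)s\leq|f|<2rs$ we get $m=r+1$, respectively $m=r+2$. Now $f^{1/q}$ is divisible by the determinant or Pfaffian and has the same degree.
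\end{proof}

\section{Principal minors are shortest for symmetric matrices}\label{sec:sym}

Until Remark~\ref{re:two} we assume $p\neq2$. The variables $x_{ij}=x_{ji}$ are now edges and loops, and a loop has degree two at its vertex. The monomials of the symmetric $n\times n$ determinant are the $2$-regular multigraphs on $n$ vertices, with coefficients $\pm2^k$. Let $a_n$ be their number, so that $a_0,a_1,a_2,\ldots=1,1,2,5,17,73,388,\dots$.

\begin{thm}\label{thm:sym}
A nonzero polynomial vanishing on all symmetric $m\times m$ matrices of rank at most $r$ has at least $a_{r+1}$ terms. For $r\geq2$, equality holds exactly for a term times the $q$-th power of a principal $(r+1)$-minor, with $q$ a $p$-power.
\end{thm}

Passing to an algebraic closure gives the statement conjectured in \cite[Section 5]{DKW}.

\begin{cor}
Over any field of characteristic different from two, no nonzero polynomial in the ideal of $t$-minors of a symmetric matrix of variables is shorter than a principal $t$-minor.
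\end{cor}

Let $b_n$ count the multigraphs on $n+1$ vertices in which two given vertices have degree one and all others degree two. Thus $b_1,b_2,\ldots=1,2,6,23,109,\dots$. These counts go back to Cayley \cite{Cay}. Removing an edge at a given vertex yields, for $n\geq2$,
\begin{equation}\label{eq:rec}
b_n=a_{n-1}+(n-1)b_{n-1},\qquad 2a_n=2a_{n-1}+(n-1)(b_{n-1}+a_{n-2}).
\end{equation}
We need the inequalities
\begin{gather}
(n-1)a_{n-1}\leq a_n\leq na_{n-1}\leq b_n,\qquad a_n<na_{n-1}\quad(n\geq3),\label{eq:in1}\\
b_{n+1}\leq2na_n,\qquad a_{n+1}-a_n<n(n-1)a_{n-1}\quad(n\geq4),\label{eq:in2}
\end{gather}
where those on the left hold for all $n\geq1$. They are clear for $n\leq2$. For $n\geq3$, \eqref{eq:rec} gives $a_n=na_{n-1}-\binom{n-1}2a_{n-3}$. Hence $b_n\geq na_{n-1}>a_n$ by induction. Then \eqref{eq:rec} gives $a_{n-1}\geq\binom{n-1}2a_{n-3}$, which completes \eqref{eq:in1}. For $n\geq3$ we also get
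\[b_{n+1}=(2n+1)a_n-na_{n-1}-n(n-1)a_{n-2}<(2n-1)a_n,\]
and with \eqref{eq:rec} this gives \eqref{eq:in2}.

Let $I_k$ be the ideal of polynomials vanishing on symmetric matrices of rank less than $k$. Membership does not depend on $m$, which we take as large as needed. For $k\geq1$ this ideal is prime and is graded by the degrees at the vertices. Partial derivatives map $I_k$ into $I_{k-1}$, because the matrices of rank one span all symmetric matrices.

A \emph{generic configuration of rank $k$} consists of a symmetric bilinear form $B$ and linear forms $\ell_j$ on $W=\Omega^k$, all generic. Define $w_j\in W$ by $B(w_j,\cdot)=\ell_j$, and let $A$ be the Gram matrix of the $w_j$. A polynomial over $K$ vanishes at $A$ if and only if it lies in $I_{k+1}$. Placing a vector $w$ at a further vertex $v$ gives $x_{vj}=\ell_j(w)$ and $x_{vv}=B(w):=B(w,w)$.

Suppose that $g=\sum_jg_jx_{vj}\in I_k$ has degree one at $v$. Call $v$ \emph{essential} for $g\in I_k$ if some $g_j\notin I_k$. Differentiation and Proposition~\ref{prop:lin}(a) show:
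\begin{equation}\label{eq:L}
\text{all $g_j$ lie in $I_{k-1}$, and if $v$ is essential, at least $k$ of them lie outside $I_k$.}
\end{equation}

We prove the theorem by induction on $r$; it is clear for $r\leq1$. From now on let $r\geq2$, and assume that nonzero elements of $I_k$ have at least $a_k$ terms for all $k\leq r$. Let $f$ be a shortest nonzero element of $I_{r+1}$, over all $m$. We may take $f$ primitive. Then $|f|\leq a_{r+1}$, and no nonzero proper subsum of $f$ lies in $I_{r+1}$. In particular $f$ is homogeneous at each vertex. We must show that it is a scalar times a $p$-power of a principal $(r+1)$-minor. Two lemmas are needed.

\begin{lm}\label{lm:deg}
Expand $f$ in the variables at a vertex $v$ that it involves. For some $p$-power $q_v$, the monomials that occur are $x_{vv}^{q_v}$ and at least $\binom{r+1}2$ monomials $(x_{vi}x_{vj})^{q_v}$ with $i,j\neq v$.
\end{lm}

\begin{lm}\label{lm:path}
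Let $1\leq k\leq r$. Let $g\in I_k$ be homogeneous of degree one at two vertices $u,v$, and of degree zero or two at each other vertex. If $v$ is essential, then $|g|\geq b_k$.
\end{lm}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Let $\Gamma$ be the graph of off-diagonal variables of $f$, on the vertices that $f$ involves.

\smallskip\noindent\textbf{Part 1: reduction to degree two.}
Suppose that $\Gamma$ is disconnected. Write $f=\sum_\beta f_\beta(x')(x'')^\beta$, where $x',x''$ are disjoint diagonal blocks that both occur. No nonzero $f_\beta$ lies in $I_{r+1}$. Any two blocks of rank at most $r$ are Gram matrices of vectors in the same space $K^r$. Hence $f(A,x'')\in I_{r+1}$ whenever $A$ has rank at most $r$.

Since $f$ is shortest, each $f_\beta$ is a single term, and the polynomials $f(A,x'')$ for general such $A$ are proportional. So for any $\beta,\gamma$, some $f_\beta-cf_\gamma$ with $c\in K^*$ lies in $I_{r+1}$. It is zero, because $|f|>2$ by Lemma~\ref{lm:deg}. This contradicts primitivity.

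Thus $\Gamma$ is connected. The $q_v$ are odd, so they agree along edges. After taking a root, we may assume that $f$ has degree two at every vertex of $\Gamma$.

\smallskip\noindent\textbf{Part 2: the lower bound.}
At a vertex $v$ write
\[f=c\,x_{vv}+\sum_{j,k}Q_{jk}x_{vj}x_{vk},\qquad Q_{jk}=Q_{kj}.\]
Here $0\neq c\in I_r$ and $Q_{jk}\in I_{r-1}$. Call $Q_{jk}$ \emph{light} if it is not in $I_r$. Light entries exist, since otherwise Lemma~\ref{lm:deg} would give $|f|>(r+1)a_r\geq a_{r+1}$.

Let $g_j$ be the sum of the $Q_{jk}x_{vk}$ with $Q_{jk}$ light, and let $J=\{j: g_j\neq0\}$. As $\partial f/\partial x_{vj}\in I_r$, also $g_j\in I_r$. For $j\in J$ the vertex $v$ is essential for $g_j$. So $|g_j|\geq b_r$ by Lemma~\ref{lm:path}, and row $j$ of $Q$ has at least $r$ light entries by \eqref{eq:L}. In particular $|J|\geq r$. Counting terms,
\begin{equation}\label{eq:count}
2|f|\geq2a_r+\sum_{j\in J}|g_j|+\sum_{Q_{jj}\text{ light}}|Q_{jj}|.
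\end{equation}
If $|J|=r$, all entries in $J\times J$ are light. The right side is then at least $2a_r+r(b_r+a_{r-1})=2a_{r+1}$.

If $|J|=r+1$, some diagonal entry is light. Otherwise, evaluate the $J\times J$ block of $Q$ at a generic configuration of rank $r-1$. The result has zero diagonal and no other zero entry, so its principal $3$-minors are nonzero. But its rows are linear relations among $r+1$ generic forms on $\Omega^{r-1}$, so its rank is at most two.

Consequently, if $|J|>r$, the right side of \eqref{eq:count} exceeds $2a_r+(r+1)b_r$. This is at least $2a_{r+1}$ by \eqref{eq:in1}, which is impossible. Hence $|J|=r$ and $|f|=a_{r+1}$.

\smallskip\noindent\textbf{Part 3: the case of equality.}
Equality in \eqref{eq:count} means that all nonzero $Q_{jk}$ are light. So $J$ is the set of neighbours of $v$, and $\Gamma$ is $r$-regular. Fix $j\in J$, and let $J'$ consist of the $r-1$ neighbours of $j$ other than $v$.

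Place generic vectors $w_i\in\Omega^r$, with the standard form, at the vertices other than $v$. The vanishing of $f$ says that $c\cdot\mathrm{Id}+\sum_{i,k\in J}Q_{ik}w_iw_k^T=0$. Let $\nu$ and $\nu'$ be normals to the hyperplanes spanned by the $w_i$ with $i\in J\setminus\{j\}$ and with $i\in J'$, respectively. Then
\[c\,\langle\nu,\nu\rangle=-Q_{jj}\langle\nu,w_j\rangle^2 .\]
Now $Q_{jj}$ is nonzero here and does not involve the vertex $j$. So $c$, as a quadratic form in $w_j$, has matrix $\mu\nu\nu^T$ with $\mu\neq0$.

On the other hand, the variables of $c$ at $j$ are among $x_{jj}$ and the $x_{ji}$ with $i\in J'$. So this matrix has the shape $c'\cdot\mathrm{Id}+\sum_{i,k\in J'}c_{ik}w_iw_k^T$. Applying it to $\nu'$ gives $\mu\langle\nu,\nu'\rangle\nu=c'\nu'$. By genericity $\langle\nu,\nu'\rangle\neq0$, so the hyperplanes coincide and $J'=J\setminus\{j\}$.

As $\Gamma$ is connected, it is the complete graph on $r+1$ vertices. Then $f$ is divisible by the corresponding principal minor and has the same degree.
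\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:path}]
We use induction on $k$, and then on $\deg g$. The case $k=1$ is trivial. Write $g=c\,x_{uv}+\sum_{i,j}Q_{ij}x_{vi}x_{uj}$. We may delete those of $c$ and the $Q_{ij}$ that lie in $I_k$.

Suppose that some $Q_{ij}\notin I_{k-1}$. Apply \eqref{eq:L} to the coefficient of $x_{uj}$, which lies in $I_{k-1}$. It shows that at least $k-1$ indices $i$ have $Q_{ij}\notin I_{k-1}$. For each of them, the coefficient of $x_{vi}$ lies in $I_{k-1}$, has degree one at $u$ and $i$, and has $u$ essential. So it has at least $b_{k-1}$ terms. By \eqref{eq:L}, a further variable at $v$ has a nonzero coefficient in $I_{k-1}$. Hence $|g|\geq(k-1)b_{k-1}+a_{k-1}=b_k$.

Now let all $Q_{ij}$, like $c$, lie in $I_{k-1}$. If $u$ is not essential for $g$, then $c=0$, and a nonzero coefficient of some $x_{uj}$ satisfies the hypotheses in smaller degree. So let $u$ be essential. By \eqref{eq:in2} it suffices to show that the number $N$ of nonzero polynomials among $c$ and the $Q_{ij}$ is at least $2(k-1)$. A generic configuration of rank $k-1$ gives
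\[c(A)\,B+\sum_{i,j}Q_{ij}(A)\,\ell_i\otimes\ell_j=0.\]
If $c\neq0$, the span of the occurring $\ell_i\otimes\ell_j$ contains $B$, and hence all symmetric forms. So $N\geq\binom k2+1\geq2(k-1)$. If $c=0$, the sum is the product of a $(k-1)\times N$ matrix and an $N\times(k-1)$ matrix. Both have rank $k-1$, by \eqref{eq:L} at $v$ and at $u$. Their product is zero, so $N\geq2(k-1)$.
\end{proof}

\section{Shortest polynomials are quadratic in every row}

It remains to prove Lemma~\ref{lm:deg}. Put $x_j:=x_{vj}$ and $z:=x_{vv}$. In this section, \emph{monomials} are monomials in these variables, and \emph{coefficients} are polynomials in the remaining ones.

The nonzero coefficients of $f$ lie outside $I_{r+1}$, by minimality. They lie in $I_{r-1}$, since adding a vertex raises the rank by at most two. Call a monomial \emph{heavy} if its coefficient lies in $I_r$, and \emph{light} otherwise. The monomials of highest degree in $z$ are heavy. To see this, take $A'$ of rank at most $r-1$ and compare highest powers of $z$ in the identity $f(A'+xx^T/z,x,z)=0$.

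We consider nonzero polynomials $g=\sum g_\alpha x^\alpha$, free of $z$ and homogeneous in $x$, whose coefficients are among those of $f$. Give light monomials weight $1$ and heavy ones weight $r-1$, and let $\omega(g)$ be the total weight. By \eqref{eq:in1},
\[|g|\geq\omega(g)\,a_{r-1}.\]

Fix a generic configuration $(W,B,\ell,A)$ of rank $r$. For a set $Z$ of vertices, put $W_Z=\bigcap_{j\in Z}\ker\ell_j$. For $2\leq d\leq r$, call $g$ \emph{$d$-admissible} if there is a set $Z$ of size $r-d$ such that no $x_j$ with $j\in Z$ occurs in $g$, and $g(A,\ell)$ vanishes on the quadric $B=0$ in $W_Z$. Every $g$ counts as $1$-admissible. Dividing by a monomial preserves admissibility. If $d\geq2$ and $j\notin Z$, then $g|_{x_j=0}$ is zero or $(d-1)$-admissible.

For $d\geq2$, the triples $(B,\ell,w)$ with $B$ nondegenerate, $0\neq w\in W_Z$ and $B(w)=0$ form an irreducible variety dominating the space of pairs $(B,\ell)$. So a $d$-admissible $g$ vanishes at all such triples, generic or not. If $g(A,\ell)$ vanishes on all of $W_Z$, the same holds without the condition $B(w)=0$.

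For these specialisations we fix a generic configuration $(W',B',\ell',A')$ of rank $r-1$, with vectors $w'_j$, and adjoin a unit vector $\nu$ orthogonal to $W'$. A monomial $x^\alpha$ is light exactly when $g_\alpha(A')\neq0$.

\begin{lm}\label{lm:rows}
Let $g$ be $d$-admissible with $d\geq2$.
\begin{enumerate}
\item[(a)] Either $g$ has at least $\binom{d+1}2$ monomials, or it has at least $d+1$ and all are heavy. In both cases $\omega(g)\geq\binom{d+1}2$.
\item[(b)] Let $q$ be a $p$-power. The monomials whose $x_j$-exponent is not divisible by $q$, if there are any, have total weight at least $d-1$.
\item[(c)] Let $d\geq4$, and let $x_j$ occur in fewer than $2(d-1)$ monomials. Then $R_j:=\sum_{\alpha_j>0}g_\alpha(A')x^\alpha$ vanishes on $W'_Z$ after substituting $2\ell'_j$ for $x_j$ and $\ell'_i$ for each other $x_i$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) Let $M$ be spanned by the occurring $\ell^\alpha$, restricted to $W_Z$. Suppose that $g(A,\ell)\neq0$ on $W_Z$. Then the generic quadratic form divides a nonzero element of $M$. This is a closed condition and $M$ does not depend on $B$, so every nonzero quadratic form does. A form has only finitely many quadratic divisors up to scalars. Hence $\dim M\geq\binom{d+1}2$.

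If instead $g(A,\ell)=0$ on $W_Z$, there are at least $d+1$ monomials by Proposition~\ref{prop:lin}(a). Specialise to $w=\nu$ and $w_i=w'_i+\varepsilon\xi_i\nu$, where $\xi_i=0$ for $i\in Z$. This gives $g(A'+\varepsilon^2\xi\xi^T,\varepsilon\xi)=0$. Its lowest order in $\varepsilon$ is $g(A',\xi)=0$, so all monomials are heavy. The bound on $\omega(g)$ follows from $2(r-1)\geq d$.

(b) Specialise to $w_j=w'_j+\sigma\nu$, $w_i=w'_i$ for $i\neq j$, and $w=w'+\tau\nu$. With $E_{jj}$ a matrix unit and $e_j$ a standard basis vector, we get
\begin{equation}\label{eq:spec}
g\bigl(A'+\sigma^2E_{jj},\ \ell'(w')+\sigma\tau e_j\bigr)=0\qquad\text{for } w'\in W'_Z,\ \tau^2=-B'(w').
\end{equation}
Let $\kappa<q$ be the largest $p$-power dividing all exponents of $x_j$. Since $\kappa$ is odd, the coefficient of $\sigma^\kappa$ in \eqref{eq:spec} shows that $\sum_\alpha(\alpha_j/\kappa)\,g_\alpha(A')\,(\ell')^\alpha=0$ on $W'_Z$. This space has dimension $d-1$. So among the monomials with $p\nmid\alpha_j/\kappa$, either one is heavy or at least $d$ are light.

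(c) Let $\sigma$ be a new transcendental, and let $w'\in W'_Z$ lie on the quadric $\sigma^2B'+(\ell'_j)^2=0$. In \eqref{eq:spec} we may take $\tau=\pm\ell'_j(w')/\sigma$. The two choices give $x_j=2\ell'_j(w')$ and $x_j=0$, and all other entries agree. Subtracting, the part of $g$ containing $x_j$, evaluated at $A'+\sigma^2E_{jj}$ and the stated forms, vanishes on this quadric.

The quadric and the $\ell'_i$ are generic, and there are fewer than $2(d-1)\leq\binom d2$ monomials. By the dimension count in (a), that part vanishes on all of $W'_Z$. Now put $\sigma=0$.
\end{proof}

For a fixed $p$-power $q$, call the monomials $(x_ix_j)^q$ \emph{regular}, and all other monomials of degree $2q$ \emph{irregular}. The next lemma is vacuous in characteristic zero.

\begin{lm}\label{lm:irr}
If a $d$-admissible $g$ of degree $2q$ has irregular monomials, then their total weight is at least $\binom d2$.
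\end{lm}

\begin{proof}
This is trivial for $d\leq2$; we use induction. An irregular monomial has two exponents not divisible by $q$. So it contains some $x_j$ with exponent strictly between $0$ and $q$. If another irregular monomial is free of $x_j$, then induction for $g|_{x_j=0}$ and Lemma~\ref{lm:rows}(b) give weight at least $\binom{d-1}2+d-1$.

Otherwise, let $\mu$ be the least exponent of $x_j$ in an irregular monomial, so $0<\mu<q$. Let $x_j^\mu h$ be the part of $g$ with this exponent. On $W_Z$ the regular part of $g(A,\ell)$ is a power $\varphi^q$, and
\[\varphi^q+\ell_j^\mu\bigl(h(A,\ell)+\ell_j\psi\bigr)\equiv0\pmod B\]
for some form $\psi$. Since $d\geq3$, the ideal $(B)$ is prime and $(B,\ell_j)$ is radical. So $\varphi\in(B,\ell_j)$, and cancelling $\ell_j^\mu$ gives $h(A,\ell)\in(B,\ell_j)$. Thus $h$ is $(d-1)$-admissible, and $\omega(h)\geq\binom d2$.
\end{proof}

\begin{lm}\label{lm:quad}
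If $g$ is $d$-admissible and $\omega(g)<d(d-1)$, then for some $p$-power $q$ it is a monomial times a combination of regular monomials.
\end{lm}

\begin{proof}
By Lemma~\ref{lm:rows}(a), $d\geq4$. We use induction on $d$ and assume that no $x_j$ divides $g$. By Lemma~\ref{lm:irr}, it suffices to find regular monomials of total weight at least $\binom d2$.

Each $g|_{x_j=0}$ has weight at least $\binom d2$. Hence no $x_i$ divides it, as otherwise it would share no monomial with $g|_{x_i=0}$. If the monomials containing some $x_j$ have total weight at least $2(d-1)$, then induction applies to $g|_{x_j=0}$ and we are done.

Otherwise Lemma~\ref{lm:rows}(c) applies to every variable. By Proposition~\ref{prop:lin}, each nonzero $R_j$ has the shape
\[R_j=u_j\sum_{i\in N_j}c_{ji}x_i^{q_j},\qquad |N_j|\geq d,\quad c_{ji}\neq0.\]
Here $u_j$ is the greatest common divisor of any two monomials of $R_j$, and $x_j\mid u_j$. If $x_i\mid u_j$, then all terms of $R_j$ occur in $R_i$. So $u_i=u_j$, and by symmetry $R_i=R_j$. In particular, any two of the $u_i$ are equal or coprime.

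Light monomials exist, since otherwise $\omega(g)\geq(d+1)(d-1)$. Fix $j$ with $R_j\neq0$, and put $q=q_j$. If $i\in N_j$ and $x_i\mid u_j$, then Lemma~\ref{lm:rows}(c) for $R_i=R_j$ gives
\[\sum_{k\in N_j}c_{jk}(\ell'_k)^q+c_{ji}(\ell'_i)^q=0\quad\text{on } W'_Z,\]
because $2^q=2$ in $K$. This holds for at most one $i$.

For each of the other $i\in N_j$, the monomials $u_i$ and $u_j$ are coprime, and $u_jx_i^q=u_ix_k^{q_i}$ for some $k$. This forces $k=j$, $u_i=x_i^q$ and $q_i=q':=\deg u_j$. So there are $d-1$ indices $i$, each with at least $d$ monomials of the shape $x_i^qx_k^{q'}$ in $g$. If $q\neq q'$, these $d(d-1)$ monomials are distinct, which is impossible. Hence they are regular, and at least $\binom d2$ of them are distinct.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:deg}]
Write $f=\sum_bz^bf_b$. Then $f_0$ is nonzero and $r$-admissible, so it has at least $r+1$ monomials. They are not all heavy, since $(r+1)a_r>a_{r+1}$. Hence $f_0$ has at least $\binom{r+1}2$ monomials and $f\neq f_0$. The monomials of highest degree in $z$ being heavy, we obtain
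\begin{equation}\label{eq:two}
|f_0|\geq\tbinom{r+1}2a_{r-1},\qquad|f-f_0|\geq a_r.
\end{equation}

\smallskip\noindent\textbf{Case 1: $r\geq4$.}
By \eqref{eq:in2} and \eqref{eq:two}, $\omega(f_0)<r(r-1)$. So $f_0$ is a monomial $u$ times a combination of regular monomials. Moreover $a_{r+1}<r^2a_{r-1}$, which gives $|f-f_0|<\binom r2a_{r-1}$. Thus no subsum of an $f_b$ with $b>0$ is $(r-1)$-admissible or $r$-admissible.

If some $x_j$ divided $u$, the lowest nonzero $z$-coefficient of $f|_{x_j=0}$ would be such a subsum. So $u=1$, and $f$ has degree $2q$ at $v$. Let $b>0$ be least with $f_b\neq0$. The form $f_0(A,\ell)$ is a $q$-th power divisible by $B$, hence by $B^q$. If $b<q$, then $f(A,\ell,B)=0$ shows that $B$ divides $f_b(A,\ell)$, so that $f_b$ is $r$-admissible. Therefore $b=q$, as required.

\smallskip\noindent\textbf{Case 2: $r=2$ or $r=3$.}
The bounds in \eqref{eq:two} add up to $a_{r+1}$, so both are equalities. Hence $f_0$ has exactly $\binom{r+1}2$ monomials $x^\alpha$, and $f-f_0$ has a single monomial $z^bx^\beta$. The span $M$ of the $\ell^\alpha$ contains $\ell^\beta B^b$. By genericity it contains $\ell^\beta C^b$ for all $C$ in the space $S$ of quadratic forms.

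Write $b=qb'$, where $q$ is the largest $p$-power dividing $b$. By differentiation, the span of all $C^{b'}$ contains $C^{b'-1}S$ for every $C$. Its dimension is at most $\dim M\leq\dim S$, so $b'=1$. Thus $M=\{\ell^\beta C^q:C\in S\}$. By unique factorisation, each $x^\alpha$ is $x^\beta$ times a regular monomial. Finally $\beta=0$, since $f$ is primitive.
\end{proof}

\begin{re}\label{re:two}
Principal minors are also shortest in characteristic two. There a principal $n$-minor has $i_n$ terms, where $i_n=i_{n-1}+(n-1)i_{n-2}$ counts involutions. Let $f\in I_{r+1}$ be shortest and primitive, with $r\geq2$. As above, its coefficients lie in $I_{r-1}\setminus I_{r+1}$, and those of highest degree in $z$ lie in $I_r$. If $z$ does not occur, Proposition~\ref{prop:lin}(a) and induction give $|f|\geq(r+1)i_r\geq i_{r+1}$. Otherwise, note that $B(w,w)$ is now the square of a generic linear form. So $f_0$ has at least $r$ monomials, and $|f|\geq ri_{r-1}+i_r=i_{r+1}$.
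\end{re}

\section{Changes of coordinates}\label{sec:coord}

We return to general matrices and arbitrary characteristic. Let $V_r\subseteq K^{m\times n}$ be the set of matrices of rank at most $r$, and let $\Bell(t)$ be the number of partitions of a $t$-element set.

\begin{thm}\label{thm:coord}
Let $\pi\colon K^{m\times n}\to K^N$ be linear and surjective, and let $f\in K[y_1,\dots,y_N]$ be nonzero and vanish on $\pi(V_r)$. Then $|f|\geq\Bell(r+1)$. If $f$ is homogeneous of degree $r+1$, then $|f|\geq(r+1)!$.
\end{thm}

The proof either differentiates in a variable or sets it to zero, following \cite{MS}. There each such step costs one unit of rank. Here a single unit pays for many restrictions at once.

\begin{proof}
\textbf{Part 1: arbitrary degree.}
We use induction on $r$, for all $\pi$ simultaneously; the case $r=0$ is trivial. View the $y_i$ as independent bilinear forms on $K^m\times K^n$. Choose $u\in K^m$ such that, for every $Z\subseteq\{1,\dots,N\}$, the rank of the forms $y_i(u,\cdot)$ with $i\in Z$ is as large as possible. Call $Z$ \emph{free} if this rank is $|Z|$.

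Put $P=\pi(u\otimes K^n)$, and let $L_Z$ be the subspace where $y_i=0$ for $i\in Z$. For free $Z$ there is a projection $\rho\colon K^N\to L_Z$ with kernel inside $P$. Set
\[Y(Z,k)=\bigl(\pi(V_{k-1})+P\bigr)\cap L_Z=\rho\pi(V_{k-1})+(P\cap L_Z).\]
This set is empty for $k=0$ and irreducible otherwise. Let $S(c,k)$ be the least length of a nonzero polynomial on $L_Z$ vanishing on $Y(Z,k)$, over all free $Z$ of size $c$; it is infinite if there is none. Then $|f|\geq S(0,r)$. Induction applied to $\rho\pi$ gives $S(c,k)\geq\Bell(k)$ for $k\leq r$. We claim that
\begin{equation}\label{eq:pascal}
S(c,k)\geq S(c+1,k)+S(c,k-1)\qquad\text{for }c<k.
\end{equation}
Iterating $r$ times then yields $S(0,r)\geq\sum_j\binom rj\Bell(r-j)=\Bell(r+1)$.

Let $g$ and $Z$ attain $S(c,k)$. No coordinate of $L_Z$ vanishes on $Y(Z,k)$: for $k\geq2$ this set spans $L_Z$, and for $k=1$ it is $P$. So we may assume that $g$ is primitive, and not a $p$-th power if $p>1$. Then $D=\{i:\partial_ig\neq0\}$ is nonempty. For $i\in D$ the derivative $\partial_ig$ is shorter than $g$, so it does not vanish on $Y(Z,k)$. It does vanish on $Y(Z,k-1)$, because $\rho\pi(V_1)$ spans $L_Z$. Also $|g|\geq\bigl|g|_{y_i=0}\bigr|+|\partial_ig|$. Thus \eqref{eq:pascal} follows once $Z\cup\{i\}$ is free for some $i\in D$.

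Let $E$ be spanned by the $y_i$ with $i\in D\cup Z$. For general $v_1,\dots,v_{k-1}\in K^n$, put $T=\pi(\sum_jK^m\otimes v_j)+P$. The linear space $\rho(T)\subseteq Y(Z,k)$ contains a point $y$ with $dg(y)\neq0$, and $dg(y)$ vanishes on $\rho(T)$. So $\lambda=dg(y)\circ\rho$ is a nonzero element of $E$ with $\lambda(\cdot,v_j)=0$ for all $j$.

Suppose that no $Z\cup\{i\}$ with $i\in D$ is free. Then for general $u'$ the space $E(u',\cdot)$ has dimension $c\leq k-1$. So evaluation at the general vectors $v_j$ is injective on it. Hence $\lambda(u',\cdot)=0$ for general $u'$, contradicting $\lambda\neq0$.

\smallskip\noindent\textbf{Part 2: degree $t=r+1$.}
Now $f\circ\pi$ is a nonzero linear combination of $t$-minors. On some $t\times t$ submatrix it restricts to a nonzero multiple of the determinant. So its partial derivatives span a space of dimension at least $t^2$, and at least $t^2$ of the $\partial_if$ are nonzero. They vanish on $\pi(V_{r-1})$, so by induction each has at least $r!$ terms. A term of $f$ contributes to at most $t$ of them. Hence $t|f|\geq t^2\,r!$.
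\end{proof}

In particular, no invertible linear substitution shortens the determinant. Independence of the new coordinates matters here, since the $t\times t$ determinant is a sum of $\Bell(t)$ products of linear forms \cite{HGJ}. As $\Bell(t)=t!/((1+o(1))\log t)^t$, Theorem~\ref{thm:coord} confirms the bound suspected in \cite[Remark 3.4]{DKW} on a logarithmic scale. The exact bound in degrees above $r+1$ remains open.

\end{document}
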